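# The complexity of graph manifolds: a smaller upper bound and a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattabriga and Mulazzani gave an upper bound for the Matveev complexity of closed orientable graph manifolds and conjectured that it is sharp. We lower their bound and disprove the conjecture: on an infinite family, the complexity is less than 11/12 of their bound. We then prove that their bound is correct up to a universal multiplicative constant for every manifold in their class. We also determine, up to a universal factor, the complexity of closed orientable Seifert manifolds, including the small ones.

## 1. Introduction

Let $c(M)$ be the Matveev complexity of a closed orientable 3-manifold $M$. Let $\Delta(M)$ be the least number of tetrahedra in a triangulation of $M$, not necessarily simplicial. The two agree when $M$ is irreducible with infinite fundamental group [Ma]. Write $S(x)$ for the sum of the partial quotients of a positive rational $x$. All constants implicit in $\lesssim$ and $O(\cdot)$ are universal.

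### Known results

As in [CM], a *graph manifold* is here closed, connected, orientable and prime, and is neither a Seifert manifold nor a torus bundle. It is described by a *decomposition graph* $G=(V,E)$.

- Each vertex carries a Seifert piece $X_i=(g_i,d_i,(p_1,q_1),\dots,(p_{r_i},q_{r_i}),b_i)$ with $d_i$ boundary tori and $0<q_k<p_k$. Put $h_i=2g_i$ if the base is orientable. Otherwise $h_i$ is the number of crosscaps.
- Each oriented edge carries a gluing matrix $A_j=\begin{pmatrix}\alpha_j&\beta_j\\ \gamma_j&\delta_j\end{pmatrix}$ with $\beta_j\ne0$. It is written in section–fibre coordinates $(\mu,\lambda)$ and normalised as in [CM]. Put $H=\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

The conditions in [CM] make the gluing tori the JSJ tori. Each piece either has hyperbolic base orbifold or is a *Klein piece* $(0,1,(2,1),(2,1),b)$. No Seifert fibrations of adjacent pieces match along a gluing torus.

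The best known general upper bound is [CM, Theorem 3]. It states that $c(M)\le U(G)$, where

$$
\begin{aligned}
U(G)={}&5(|E|-|V|+1)+\Phi(G)+\sum_{A_j\ne\pm H}\big(S(\beta_j/\delta_j)-1\big)\\
&+\sum_i\Big(3(d_i+r_i+2h_i-2)+\sum_k\big(S(p_k/q_k)-2\big)\Big)+f(G).
\end{aligned}
$$

Here $\Phi(G)$ is the least number of $\pm H$-edges outside a spanning tree. The term $f(G)$ is the minimum of $\sum_i\operatorname{dist}(b_i,[m_i,M_i])$ over certain choices of intervals, all with $m_i\le1$ and $M_i\ge-1$. If no edge carries $\pm H$, then $m_i=1-r_i-h_i-d_i^-$ and $M_i=h_i+d_i^+-1$, where $d_i^-$ and $d_i^+$ are the in- and out-degrees. It is conjectured in [CM] that $c(M)=U(G)$ always.

Triangulation complexity is known up to a universal factor for elliptic and Sol manifolds (Lackenby–Purcell [LP]) and for Seifert manifolds with non-empty boundary (Jackson [J]). It is known exactly for some special families of lens spaces and small Seifert manifolds [JRT, JRST, HS]. I know of no lower bound of the correct order for general closed Seifert manifolds or general graph manifolds.

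### New results

A piece over the disc with two exceptional fibres, of orders 2 and 3, is a trefoil exterior. Give its boundary meridian–longitude coordinates, with signs chosen so that the fibre has slope $6$. Call the piece *special* if the fibre of the adjacent piece has a finite slope less than $1$. Let $\nu(G)$ be the number of special pieces, except that $\nu(G)=1$ if $G$ consists of two special pieces.

**Theorem A.** *Every graph manifold satisfies $c(M)\le U(G)-\nu(G)$. For each $n\ge3$ there is a graph manifold $M_n$ with $c(M_n)\le11n-6$, while $U(G)\ge12n-6$ for every decomposition graph $G$ of $M_n$. In particular, the conjecture of [CM] is false.*

**Theorem B.** *There is a universal $\kappa>0$ such that every graph manifold $M$ with decomposition graph $G$ satisfies*
$$\kappa\,U(G)\le c(M)\le U(G)-\nu(G).$$

For a closed orientable Seifert manifold $N=(g;(p_1,q_1),\dots,(p_r,q_r);b)$ with $0<q_k<p_k$, define $h$ as above and put
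$$\sigma(N)=h+r+\sum_kS(p_k/q_k)+|b|.$$

**Theorem C.** *If $h\ge2$ or $h+r\ge3$, then $\sigma(N)\lesssim\Delta(N)\lesssim\sigma(N)$.*

The hypothesis holds for every aspherical $N$. The upper bound is standard [MP]. The lower bound rests on the following estimate for Atiyah–Patodi–Singer invariants.

**Theorem D.** *For every closed connected oriented 3-manifold $N$ and every $\alpha\colon\pi_1N\to \mathrm U(n)$, we have $|\rho_\alpha(N)|\lesssim n\,\Delta(N)$.*

The idea of bounding complexity by $\rho$-invariants is due to Cha [Ch], who proved a linear bound for $L^2$ $\rho$-invariants. Lim and Weinberger [LW] remark that they could not prove the Atiyah–Patodi–Singer analogue for odd-dimensional PL manifolds. Theorem D gives it in dimension three.

I do not compute $\kappa$, and I do not claim that $U-\nu$ is always sharp.

### The Farey tree

A *marking* of a torus is a triple of slopes that pairwise meet once. Markings are the vertices of the Farey tree, whose edges are flips and whose metric we denote by $d$. The markings containing a slope $s$ form a line $L_s$. Put $\theta_\pm=\{\mu,\lambda,\mu\pm\lambda\}$. We use two standard facts; see [CM, Lemma 1] and its proof.

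**(F1)** If $0<q<p$, the shortest path from $L_\lambda$ to $L_{p\mu+q\lambda}$ starts at $\theta_+$ and has length $S(p/q)-1$.

**(F2)** If $A_j\ne\pm H$, the shortest path between the lines of the two fibres runs from $\theta_-$ in the tail coordinates to $\theta_+$ in the head coordinates. Its length is $S(\beta_j/\delta_j)-1$.

## 2. Proof of Theorem A

**Lemma 1.** *The trefoil exterior has a one-vertex triangulation with eight tetrahedra whose boundary edges have slopes $\infty,0,1$.*

This saving goes back to the complexity-eight brick of Martelli and Petronio, which accounts for their exceptional family $(S^2,(2,1),(3,1),(p,q),-1)$ with $p/q>5$ [MP]. Here is a construction that can be checked by hand.

*Proof.* Label the oriented edges of eight tetrahedra as follows. The last column records the four faces as relations.

| | 01 | 12 | 23 | 02 | 13 | 03 | faces |
|---|---|---|---|---|---|---|---|
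|1|$a$|$y$|$x$|$c$|$z^{-1}$|$b$|$ay=c,\ yxz=1,\ bz=a,\ cx=b$|
|2|$y$|$x$|$c$|$z^{-1}$|$a$|$b$|$yxz=1,\ xc=a,\ ya=b,\ zb=c$|
|3|$x$|$y$|$v$|$u$|$c$|$a$|$xy=u,\ yv=c,\ xc=a,\ uv=a$|
|4|$y$|$v$|$x$|$c$|$a$|$b$|$yv=c,\ vx=a,\ ya=b,\ cx=b$|
|5|$v$|$x$|$y$|$a$|$u$|$c$|$vx=a,\ xy=u,\ vu=c,\ ay=c$|
|6|$z$|$s$|$u$|$v$|$b$|$c$|$zs=v,\ su=b,\ zb=c,\ vu=c$|
|7|$s$|$u$|$z$|$b$|$w$|$a$|$su=b,\ uz=w,\ sw=a,\ bz=a$|
|8|$u$|$z$|$s$|$w$|$v$|$a$|$uz=w,\ zs=v,\ uv=a,\ ws=a$|

Fifteen faces occur twice. Glue these in pairs, respecting labels, to obtain a complex $Y$. The remaining faces $sw=a$ and $ws=a$ form a torus.

Each label gives a single edge of $Y$. Indeed, the tetrahedra around the edges, in order, are
$$a:7154238,\quad b:14267,\quad c:143265,\quad x:12354,\quad y:12435,$$
$$z:12687,\quad u:35678,\quad v:34568,\quad s:768,\quad w:78.$$
The face relations identify all vertices. The vertex link is a connected surface with boundary and has Euler characteristic $20-51+32=1$, so it is a disc. Thus $Y$ is a 3-manifold bounded by a torus.

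Six of the relations say
$$x=ac^{-1}=c^{-1}b,\qquad y=ba^{-1}=a^{-1}c,\qquad z=cb^{-1}=b^{-1}a.$$
Four more define $u=xy$, $v=u^{-1}a$, $w=uz$ and $s=w^{-1}a$. The other seven follow by substitution. Hence
$$\pi_1Y=\langle a,b,c\mid ab=bc=ca\rangle.$$
This is the trefoil group, with meridian $a$ and fibre $(ab)^3$. Moreover,
$$w=xyz=a^3(bac)^{-1}=a^6(ab)^{-3},$$
so $w^{-1}$ is the longitude.

The boundary curve $a$ generates $H_1(Y)$, so $Y$ is orientable. Its boundary is incompressible. It is irreducible by the Poincaré conjecture, since its group is non-cyclic and freely indecomposable. By Waldhausen's theorem [W], our isomorphism with the trefoil group, which preserves the peripheral subgroup, is induced by a homeomorphism. The edges $a,w,s$ have slopes $\infty,0,1$. ∎

*Proof of Theorem A.* The spine in [CM] is assembled from skeletons of the pieces. Along each spanning-tree edge with $A_j\ne\pm H$, it contains one block with one true vertex for each flip of the path in (F2).

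Let $X$ be a special piece. It is a leaf of $G$, so its edge lies in every spanning tree. The two fibres on $\partial X$ meet more than once, so the matrix is not $\pm H$. The skeleton of $X$ in [CM] has at least $3+0+1=4$ true vertices. Since the adjacent fibre has slope less than 1, the path in (F2), read from $X$, begins with
$$\{\infty,6,5\},\ \{\infty,5,4\},\ \dots,\ \{\infty,1,0\}.$$
The skeleton of $X$ and these five flip blocks therefore form a skeleton with at least nine true vertices and boundary marking $\{\infty,0,1\}$.

Replace it by the skeleton dual to the triangulation of Lemma 1. This has eight true vertices and the same boundary theta graph, so the result is again a spine of $M$. Distinct special pieces have distinct edges unless $G$ consists of two special pieces. We can therefore make $\nu(G)$ replacements, which proves the bound.

To construct $M_n$, take a star with $n$ edges directed away from the centre. The central piece has planar base, $n$ boundary tori, no exceptional fibres and $b=1$. Each leaf is $(0,1,(2,1),(3,1),-1)$. Each edge carries
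$$A=\begin{pmatrix}5&6\\1&1\end{pmatrix}.$$
In the first homology of a leaf, $\lambda=-6\mu$. The adjacent fibre $6\mu+\lambda$ is therefore the longitude, so $\nu=n$. Also $f(G)=0$, and
$$U(G)=5n+3(n-2)+4n=12n-6.$$
Hence $c(M_n)\le 11n-6$.

By uniqueness of the JSJ decomposition, any decomposition graph of $M_n$ has the same base orbifolds and has $|\beta_j|=6$ on every edge. Since $S(6)=S(6/5)=6$ and $S(3)=S(3/2)=3$, it has $U\ge12n-6$. ∎

*Remark.* Gluing $(0,1,(2,1),(2,1),0)$ to a single such leaf by $A$ gives $U=12$ and $c\le11$. This conflicts with the agreement with the Recognizer catalogue reported in [CM]. I have not examined the catalogue, and the proof above does not use it.

## 3. Proof of Theorem D

Recall that $\rho_\alpha=\eta_\alpha-n\eta$, where $\eta_\alpha$ is the eta invariant of the odd signature operator twisted by $\alpha$. It does not depend on the metric. If $\alpha$ extends over a compact oriented 4-manifold $W$, then
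$$\rho_\alpha(\partial W)=\pm(n\operatorname{sign}W-\operatorname{sign}_\alpha W)$$
by [APS, Theorem 2.4].

Let $\partial_-W$ be a possibly empty union of boundary components. Suppose that $(W,\partial_-W)$ has a relative CW model with $m$ two-cells. Both intersection forms factor through the second homology of this pair, so
$$|\rho_\alpha(\partial W)|\le2nm.\tag{1}$$
In particular, $\rho$ is additive under connected sum.

**Step 1: passing to bounded geometry.** Take a simplicial triangulation of $N$ with $t\lesssim\Delta(N)$ tetrahedra. Let $N^\circ$ be $N$ with an open ball removed around each vertex. The dual handle structure decomposes $N^\circ$ as follows.

- Each tetrahedron gives a truncated octahedron. These are glued along hexagons, one for each triangle of $N$.
- Each edge of degree $k$ gives a prism over a $k$-gon. Its side squares are glued to squares of the truncated octahedra.

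Triangulate each $k$-gon in zigzag fashion, so that each vertex lies in at most three triangles, and cut the prisms accordingly. Now $N^\circ$ consists of $t$ truncated octahedra and at most $6t$ triangular prisms. Each vertex lies in at most five of these cells. After barycentric subdivision, the double $D$ of $N^\circ$ has a triangulation with $O(t)$ tetrahedra and universally bounded vertex degrees.

The manifold $D$ is a connected sum of $N$, $-N$ and copies of $S^1\times S^2$. Extend $\alpha$ from the first summand by the *trivial* representation on all the others. Then $\rho_\alpha(D)=\rho_\alpha(N)$.

Make each tetrahedron of $D$ regular Euclidean. Away from small balls around the vertices, smooth the metric along each edge by a rotationally symmetric modification depending only on its degree. Extend the smooth structure and metric over the balls, making one choice for each of the finitely many types of vertex link. The resulting metric has volume $O(t)$, a universal lower bound on the injectivity radius, and universal bounds on the curvature and each of its derivatives.

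**Step 2: the Cheeger–Gromov estimate [CG].** Let $\mathcal D_\alpha$ and $\mathcal D_1$ be the odd signature operators of $D$ twisted by $\alpha$ and by the trivial representation of rank $n$. Put
$$K(u)=\operatorname{Tr}\big(\mathcal D_\alpha e^{-u\mathcal D_\alpha^2}\big)-\operatorname{Tr}\big(\mathcal D_1e^{-u\mathcal D_1^2}\big).$$
On every ball of a fixed radius, the two operators are unitarily isomorphic. The finite propagation speed estimates of [CGT] therefore give
$$|K(u)|\le Cn\operatorname{vol}(D)\,e^{-1/(Cu)}\qquad(0<u\le1).$$
They also give $\operatorname{Tr}e^{-\mathcal D^2}\le Cn\operatorname{vol}(D)$ for both operators. The constant $C$ depends only on the local geometry, so it is universal. Now
$$\rho_\alpha(D)=\pi^{-1/2}\int_0^\infty u^{-1/2}K(u)\,du.$$
The integral over $(0,1]$ is $O(nt)$ by the first estimate. An eigenvalue $\xi$ contributes at most $\operatorname{erfc}|\xi|\le e^{-\xi^2}$ in absolute value to the remaining part. That part is therefore $O(nt)$ by the second estimate. ∎

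## 4. Oscillation of $\rho$ on lens spaces

Let $\zeta=e^{2\pi i/p}$. Let $L=S^3/\mathbb Z_p$, where the generator acts by $(\zeta,\zeta^u)$. Choose $0<v<p$ with $uv\equiv1\pmod p$. Write $\rho(k)$ for the invariant of the character sending the generator to $\zeta^k$. For one of the two orientations, [APS, Proposition 2.12] gives
$$\rho(k)=\frac1p\sum_{j=1}^{p-1}(\zeta^{jk}-1)\cot\frac{\pi j}p\cot\frac{\pi ju}p .$$
Note that $\rho(-k)=\rho(k)$.

Run Euclid's algorithm: $n_0=p$, $n_1=v$ and $n_{i-1}=a_in_i+n_{i+1}$, ending with $n_\ell=1$ and $n_{\ell+1}=0$. Then $\sum a_i=S(p/v)$ and $\ell\lesssim\log p$. Put $\psi(x)=\{x\}(1-\{x\})$ and
$$\Psi(x)=\sum_{i=1}^\ell(-1)^ia_i\,\psi(n_ix).$$

**Lemma 2.** *For $0\le k<p$, we have $\rho(k)=2\Psi(k/p)+O(\ell)$.*

*Proof.* The sawtooth function satisfies $((a/p))=\frac i{2p}\sum_{j=1}^{p-1}\zeta^{ja}\cot(\pi j/p)$. Also $(\zeta^j-1)\cot(\pi j/p)=i(\zeta^j+1)$. Together these give
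$$\rho(k+1)-\rho(k)=2\,((kv/p))+2\,(((k+1)v/p)).$$
Hence $\rho(k)=4P(v/p,k)+O(1)$, where
$$P(\xi,y)=\sum_{1\le j\le y}\big(\{j\xi\}-\tfrac12\big).$$

We apply the classical reciprocity argument for such sums. Let $0<\xi<1$ be rational with denominator greater than $y$. Put $m=\lfloor y\rfloor$ and $m'=\lfloor\xi y\rfloor$. Counting the lattice points of $[1,m]\times[1,m']$ on either side of the line of slope $\xi$ gives
$$\sum_{j\le m}\lfloor j\xi\rfloor+\sum_{j\le m'}\lfloor j/\xi\rfloor=mm'.$$
With $z=\xi m-m'=\{\xi y\}-\xi\{y\}$, this rearranges to
$$P(\xi,y)+P(\{1/\xi\},\xi y)=\frac{z(z-1)}{2\xi}+\frac z2=-\frac{\lfloor1/\xi\rfloor}2\,\psi(\xi y)+O(1).$$
Take $\xi=n_i/n_{i-1}$ and $y=kn_{i-1}/p$ for $i=1,\dots,\ell$, and form the alternating sum. The final term $P(0,k/p)$ is an empty sum. ∎

Put $J=[1/3,2/3]$.

**Lemma 3.** *For either orientation of $L$, there are integers $k^\pm$ with $k^\pm/p\in J$ and*
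$$\rho(k^+)-\rho(k^-)\ge\tfrac1{50}S(p/v)-O(\log p).$$

*Proof.* Let $\varepsilon=1/100$. Every interval of length $1/3$ contains one of length $1/6$ on which $\psi$ is monotone. The two ends of the latter give closed intervals $I^\pm$ of length $\varepsilon$ with
$$\min_{I^+}\psi-\max_{I^-}\psi\ge\varepsilon.$$

Call an index $i$ *large* if $a_i\ge2/\varepsilon$. If there is none, take $k^+=k^-$. Otherwise list the large indices as $i_1>i_2>\cdots$, and choose $I^\pm$ inside $n_{i_1}J$.

For any prescribed signs, there is an $x\in J$ such that, for every large $i$, the number $n_ix$ lies modulo 1 in the prescribed interval $I^\pm$. To see this, impose the conditions in order. The condition for $i_s$ leaves an interval of values of $x$ of length $\varepsilon/n_{i_s}$. Since $n_{i_{s+1}}\ge a_{i_s}n_{i_s}$, multiplication by $n_{i_{s+1}}$ stretches it to length at least 2. The stretched interval contains integer translates of both $I^+$ and $I^-$.

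Let $x^+$ correspond to the signs $(-1)^i$, and $x^-$ to the opposite signs. The indices that are not large contribute $O(\ell)$, so
$$\Psi(x^+)-\Psi(x^-)\ge\varepsilon S(p/v)-O(\ell).$$
The function $\Psi$ has Lipschitz constant at most $\sum a_in_i\le2p$. Each $x^\pm$ lies within $1/p$ of some $k^\pm/p\in J$. Now apply Lemma 2. ∎

## 5. Proof of Theorem C

Suppose that the base is non-orientable. Its orientation cover gives a double cover $\widetilde N$ with base genus $h-1$, two copies of each exceptional fibre, and parameter $2b$. We have $\sigma(\widetilde N)\ge\sigma(N)$ and $\Delta(\widetilde N)\le2\Delta(N)$.

We may therefore assume that the base is orientable, with $g\ge1$ or $r\ge3$. Put $t=\Delta(N)$. Then
$$\pi_1N=\Big\langle y_i,z_i,x_k,\lambda\ \Big|\ \lambda\text{ central},\ x_k^{p_k}\lambda^{q_k}=1,\ \prod[y_i,z_i]\,x_1\cdots x_r=\lambda^b\Big\rangle.$$

An element of $\mathrm{SU}(2)$ has *angle* $\varphi\in[0,\pi]$ if its trace is $2\cos\varphi$. Every element of $\mathrm{SU}(2)$ is a commutator. Quaternion multiplication also gives the following fact.

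**(∗)** Let two non-central elements have angles $\pi/2+u$ and $\pi/2+u'$. As their axes vary, the angle of their product takes every value in $[\,|u-u'|,\ \pi-|u+u'|\,]$. Interior values require distinct axes.

This interval contains $\pi/2$ when $|u|,|u'|\le\pi/4$. It contains $[\pi/3,2\pi/3]$ when $|u|,|u'|\le\pi/6$.

**Step 1: representations.** *Given integers $j_k$ with $j_k/p_k\in J$, there is a homomorphism $\pi_1N\to \mathrm{SO}(3)$ that kills $\lambda$ and sends each $x_k$ to a rotation through $2\pi j_k/p_k$. If $1/3<j_r/p_r<1/2$, its image can be taken non-abelian.*

We choose lifts to $\mathrm{SU}(2)$ with angles $\pi j_k/p_k$. If $g\ge1$, choose their axes arbitrarily and solve the last relation with a commutator. If $g=0$, use (∗) to give the partial products $x_1\cdots x_k$, for $2\le k\le r-2$, angle $\pi/2$. Then give $x_1\cdots x_{r-1}$ angle $\pi j_r/p_r$, and let $x_r$ be its inverse.

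Under the extra assumption, the rotation $x_r$ has order greater than 2. If $r\ge2$, the construction lets $x_1$ and $x_2$ have distinct axes, so they cannot both commute with $x_r$. If $r=1$, then $x_1$ maps to a non-trivial commutator.

**Step 2: $g+r+\sum\log p_k\lesssim t$.** The group $\pi_1N$ has a presentation with $O(t)$ generators and relators of length at most 3.

Let $\chi$ be the Euler characteristic of the base orbifold. If $\chi<0$, the orbifold group has a surface subgroup of some finite index $m$. This subgroup has rank $2-m\chi$, which is $O(mt)$ by Schreier's formula. Thus in all cases $2g-2+r/2\le-\chi\lesssim t$.

Let $Z$ be the set of homomorphisms $\pi_1N\to \mathrm{SO}(3)$ with non-abelian image. Write $R_i$ for the images of the generators. Non-commutativity is expressed by one extra variable $z$ and the equation
$$z\sum_{i,j}\|R_iR_j-R_jR_i\|^2=1.$$
So $Z$ is homeomorphic to a real algebraic set in $O(t)$ variables, defined by equations of degree at most 5. By Milnor's theorem [Mi], it has at most $e^{O(t)}$ components.

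On $Z$, the image of the central element $\lambda$ has order at most 2, so the image of $x_k$ has order dividing $2p_k$. Its trace is therefore locally constant.

If all $p_k\le12$, we are done. Otherwise reorder the fibres so that $p_r>12$. For each $p_k>12$, there are at least $p_k/12$ integers $j_k$ with $1/3<j_k/p_k<1/2$, and they give distinct traces. Step 1 now yields
$$\prod_{p_k>12}(p_k/12)\le e^{O(t)}.$$
Together with $r\lesssim t$, this proves the claim.

**Step 3: $\sum S(p_k/q_k)\lesssim t$.** We use the cobordism of Fintushel and Stern [FS]. The mapping cylinder of the Seifert projection is a 4-dimensional orbifold with $r$ singular points. Remove cone neighbourhoods of these points. The result is a cobordism $W$ between $N$ and a disjoint union of lens spaces $L_1,\dots,L_r$.

The generator of $\pi_1L_k$ that rotates the base disc through $2\pi/p_k$ maps to $x_k^{\pm1}$ in the orbifold group. In the notation of Section 4, $L_k$ has $v\equiv\pm q_k^{\pm1}\pmod{p_k}$. Hence $S(p_k/v)=S(p_k/q_k)$.

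The space $W$ is homotopy equivalent to the base surface with $r$ holes, with $L_k$ attached along the $k$-th boundary circle. It therefore has a CW model with $O(g+r)$ cells.

A representation $\alpha$ from Step 1 factors through the orbifold group, so it extends over $W$. Regarded as a representation in $\mathrm U(3)$, it restricts on $L_k$ to the sum of the characters numbered $0$, $j_k$ and $-j_k$. By (1),
$$\rho_\alpha(N)=2\sum_k\rho_{L_k}(j_k)+O(g+r).$$
Choose first all the values $k^+$ from Lemma 3, then all the values $k^-$, and subtract. Theorem D and Step 2 give
$$\sum_kS(p_k/q_k)\lesssim t+g+r+\sum_k\log p_k\lesssim t.$$

**Step 4: $|b|\lesssim t$.** We first construct $\alpha\colon\pi_1N\to \mathrm{SU}(2)$ with $\alpha(\lambda)=-1$. The angle of $x_k$ must be $\pi m_k/p_k$ with $m_k\equiv q_k\pmod2$. If $p_k\ne4$, it can be chosen within $\pi/6$ of $\pi/2$. If $p_k=4$, both $\pi/4$ and $3\pi/4$ are allowed.

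If $g\ge1$, or if no $p_k$ equals 4, proceed as in Step 1. The sign $(-1)^b$ causes no difficulty, since negation replaces an angle $\varphi$ by $\pi-\varphi$.

Otherwise $g=0$, and we may assume $p_r=4$. By (∗), arrange that $x_1\cdots x_{r-2}$ has angle within $\pi/4$ of $\pi/2$. The interval in (∗) for its product with $x_{r-1}$ contains $\pi/2$. It also contains $\pi/4$ or $3\pi/4$, because $\min|u\pm u'|\le\pi/4$. Choose that value and define $x_r$ by the last relation. This completes the construction of $\alpha$.

Write $b=b_0+2m$ with $b_0\in\{0,1\}$, and assume $m\ne0$. Let $N_0$ be the Seifert manifold with $b$ replaced by $b_0$. The same matrices define a representation of $\pi_1N_0$.

The manifold $N$ is the fibre sum of $N_0$ and a circle bundle $L=\pm L(2|m|,1)$ over $S^2$. Represent $\pi_1L$ by sending the fibre to $-1\in \mathrm{SU}(2)$. By Lemma 2, its $\rho$-invariant is $\pm2m+O(1)$.

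Attach $S^1\times D^2\times I$ to $(N_0\sqcup L)\times I$ along neighbourhoods of two regular fibres. This gives a cobordism to $N$ with one 1-handle and one 2-handle, and the representations extend over it. By (1) and Theorem D,
$$|m|\lesssim\Delta(N)+\Delta(N_0)\lesssim t+\sigma(N_0)\lesssim t.$$
The last inequality uses Steps 2 and 3. ∎

## 6. Cutting along tori at linear cost

Call a slope *near* a marking $\theta$ if it belongs to a marking adjacent to $\theta$.

**Proposition 4.** *Let $M$ be closed, orientable and irreducible. Let $F$ be a non-empty union of disjoint incompressible tori that cuts $M$ into Seifert pieces $X_i$ with hyperbolic base orbifolds. Suppose that the two fibre slopes on each torus are different.*

*Then each torus $T\subset F$ has a marking $\theta_T$ with the following property. If $N_i$ is obtained by filling every boundary torus of $X_i$ along any slope near its marking, then*
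$$\sum_i\Delta(N_i)\lesssim\Delta(M).$$

The proof uses Lackenby's parallelity bundles [L].

*Proof.* Take a simplicial triangulation of $M$ with $t\lesssim\Delta(M)$ tetrahedra. Isotope $F$ to a normal surface that meets the 1-skeleton in as few points as any surface isotopic to $F$.

Cutting along $F$ gives a cell decomposition of $X=\bigsqcup X_i$. A 3-cell between two normally parallel discs is a *parallelity cell*. Call the other 3-cells *gut cells*. There are at most $6t$ gut cells, each with boundedly many faces and edges.

Glue the parallelity cells to one another along their common rectangular faces only. This gives an $I$-bundle $\mathcal B$ over a compact cellulated surface $\Sigma$. The map $\mathcal B\to X$ is injective except possibly over vertices of $\partial\Sigma$.

Each edge of $\partial\Sigma$ corresponds to a face of a gut cell, so there are $O(t)$ such edges. No piece is an $I$-bundle over a closed surface, so $\Sigma$ has no closed component. The horizontal boundary of $\mathcal B$ double covers $\Sigma$. Its components have genus at most one, since their interiors embed in tori. Hence
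$$-\chi(\Sigma)\lesssim t.\tag{2}$$

Let $R\subset F$ be the union of the closed normal discs that are faces of a gut cell on at least one side. There are $O(t)$ such discs.

**Claim.** *Every essential simple closed curve $\gamma$ in $F$ meets $R$.*

Suppose that $\gamma$ misses $R$. On at least one side, say in $X_i$, it is not a fibre. On that side it lies in a horizontal boundary component $C$ of a component $\mathcal B_0$ of $\mathcal B$.

Let $Q$ be the orbifold group of the base of $X_i$. The image of $\pi_1C$ in $Q$ is a non-trivial subgroup of a peripheral subgroup $Q_0\cong\mathbb Z$. The group $Q_0$ is the stabiliser of a boundary geodesic in the universal cover of the base. It therefore contains the normaliser of each of its non-trivial subgroups. Since $\pi_1C$ has index at most 2 in $\pi_1\mathcal B_0$, the whole image of $\pi_1\mathcal B_0$ lies in $Q_0$.

The group $\pi_1\mathcal B_0$ is generated by conjugates of simple cycles in the dual graph of $\Sigma$. Some such cycle therefore has infinite order in $Q$. The $I$-bundle $A$ over it is a properly embedded $\pi_1$-injective annulus or Möbius band in $X_i$. It misses the 1-skeleton of $M$.

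Every essential annulus in $X_i$ is isotopic to a union of Seifert fibres, because the base is hyperbolic. Its core is therefore trivial in $Q$. If $A$ were a Möbius band, the frontier of its regular neighbourhood would thus be boundary-parallel. This would make $X_i$ a solid torus, which it is not. So $A$ is an annulus, and it is parallel to an annulus $A'\subset\partial X_i$.

The cycle is simple, so $\partial A$ meets each normal disc of $\partial X_i$ in at most one arc. Such an arc joins distinct sides and has vertices of the disc on both sides of it. Hence $A'$ meets the 1-skeleton of $M$. Replacing $A'$ by $A$ is then an isotopy of $F$ that reduces its intersection with the 1-skeleton. This contradiction proves the Claim.

**The markings.** By the Claim, some component of $R\cap T$ carries $\pi_1T$, for each torus $T\subset F$. Its 1-skeleton contains a subdivided theta graph or figure-eight $\Gamma_T$ whose complement in $T$ is a disc. The graphs $\Gamma_T$ have $O(t)$ edges in total. Let $\theta_T$ be a marking that contains the slopes of the simple cycles of $\Gamma_T$.

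**A small cell decomposition of $X$.** Call an edge of $\Sigma$ *protected* if it lies in $\partial\Sigma$, or lies under an edge of either copy of some $\Gamma_T$ in $\partial X$. Protect its endpoints too. There are $O(t)$ protected edges and vertices.

Start with the 1-skeleton of $\Sigma$. Repeatedly delete unprotected edges that separate two different complementary regions. Then repeatedly delete unprotected vertices of valence one, together with their edges. Finally, suppress unprotected vertices of valence two. Call the resulting graph $\Lambda$.

The regions of $\Sigma\setminus\Lambda$ are open discs. Each abuts a protected edge, since otherwise its closure would be a closed component of $\Sigma$. So there are $O(t)$ regions, and (2) gives $-\chi(\Lambda)\lesssim t$. Every unprotected vertex of $\Lambda$ has valence at least three. It follows that $\Lambda$ has $O(t)$ edges.

The gut cells and the prisms over the regions of $\Sigma\setminus\Lambda$ decompose $X$ into polyhedral balls with $O(t)$ edges in total. Both copies of every $\Gamma_T$ are subcomplexes.

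**Filling.** Consider a solid torus with a copy of $\Gamma_T$ in its boundary and with meridian near $\theta_T$. Up to homeomorphism, there are only finitely many such pairs. Fix a triangulation of each in which the graph is a subcomplex.

For each boundary torus of $X$, identify the graph in the appropriate solid torus with $\Gamma_T$, subdividing edges as needed. Insert a single 3-cell between the two complementary discs. This performs the required Dehn filling.

We have decomposed $\bigsqcup N_i$ into polyhedral balls with $O(t)$ edges in total. Barycentric subdivision gives a triangulation with $O(t)$ tetrahedra. ∎

## 7. Proof of Theorem B

By Theorem A, and since $c(M)=\Delta(M)$, it remains to prove $U(G)\lesssim\Delta(M)$.

### A weight for systems of markings

On a boundary torus of a piece, the line $L_\lambda$ consists of the markings
$$\{\lambda,\ \mu+n\lambda,\ \mu+(n+1)\lambda\},\qquad n\in\mathbb Z.$$
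Let $n(\theta)$ be the index of the one closest to $\theta$. For a system $\Theta=(\theta_T)$ of markings of the JSJ tori, define
$$w(X_i,\Theta)=h_i+r_i+d_i+\sum_kS(p_k/q_k)+\sum_{T\subset\partial X_i}d(\theta_T,L_\lambda)+\Big|b_i+\sum_{T\subset\partial X_i}n(\theta_T)\Big|,$$
and put $w(\Theta)=\sum_iw(X_i,\Theta)$.

Replacing $\mu$ by $\mu+k\lambda$ adds $k$ to $b_i$ and subtracts $k$ from $n(\theta_T)$. So $w$ does not depend on the sections. Flipping one marking changes $w(\Theta)$ by at most 4.

Let $L'$ and $L''$ be the lines of the two fibres on $T$. They are disjoint or meet in one edge. Call a marking *central* if it lies on the shortest path between them, or in their intersection. If $\theta$ is central and $\theta'$ is arbitrary, then, since we are in a tree,
$$d(\theta,\theta')\le d(\theta',L')+d(\theta',L'')+1.$$
Summing over the tori gives
$$w(\Theta)\lesssim w(\Theta')\quad\text{for $\Theta$ central and $\Theta'$ arbitrary.}\tag{3}$$

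Let $\Theta_0$ be the system given by $\theta_+$ in the head coordinates of each edge. It is central by (F2) and the identity $H\theta_+=\theta_+$. On every side of every torus, $n(\theta_T)\in\{0,-1\}$. The distance terms of $w(\Theta_0)$ add up to $\sum_{A_j\ne\pm H}(S(\beta_j/\delta_j)-1)$.

Since $\Phi(G)\le|E|$ and $f(G)\le\sum_i(|b_i|+1)$, a term-by-term comparison gives $U(G)\lesssim w(\Theta_0)$. By (3),
$$U(G)\lesssim w(\Theta)\quad\text{for every }\Theta.\tag{4}$$
It therefore suffices to find one system $\Theta$ with $w(\Theta)\lesssim\Delta(M)$.

### Case 1: there are no Klein pieces

Take $\Theta$ from Proposition 4. On each boundary torus of each $X_i$, choose a neighbour $\theta'$ of $\theta_T$ that is farther from $L_\lambda$. Fill along the slope $p\mu+q\lambda$, with $p>0$, that lies in $\theta'$ but not in $\theta_T$.

The shortest path from $L_\lambda$ to the line of this slope passes through $\theta_T$ and ends at $\theta'$. Hence $p\ge2$ and $q=n(\theta_T)p+\bar q$ with $0<\bar q<p$. By (F1),
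$$S(p/\bar q)=d(\theta_T,L_\lambda)+2.$$

The filled manifold $N_i$ has the exceptional fibres of $X_i$, together with one fibre $(p,\bar q)$ for each boundary torus. Its integer parameter is $b_i+\sum n(\theta_T)$. Thus $\sigma(N_i)\ge w(X_i,\Theta)$. Also $h_i+r_i+d_i\ge3$, since the base of $X_i$ is hyperbolic. Theorem C and Proposition 4 give
$$w(\Theta)\le\sum_i\sigma(N_i)\lesssim\sum_i\Delta(N_i)\lesssim\Delta(M).$$
By (3), the same bound holds for every central system.

### Klein pieces

A Klein piece $K$ is the twisted $I$-bundle over the Klein bottle. Its two Seifert fibrations have slopes $\lambda$ and $\mu-(b+1)\lambda$, which span an edge $e_K$ of the Farey tessellation. Let $\theta_K$ be one of the two markings that contain both slopes. Then $w(K,\theta_K)\le9$.

The piece $K$ is double covered by $T^2\times I$. The deck involution acts on slopes as the reflection $\iota_K$ in $e_K$.

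### Case 2: some, but not all, pieces are Klein pieces

Let $M_0$ be the union of the other pieces. Form a double cover $\widetilde M$ of $M$ from two copies of $M_0$ and the covers $T^2\times I$ of the Klein pieces. Collapse each of these products to a torus.

On such a torus, the two fibre slopes are $s$ and $\iota_K(s)$, where $s$ is the fibre of the piece adjacent to $K$. No fibrations match in $M$, so $s$ is not an endpoint of $e_K$. Hence $e_K$ separates $s$ from $\iota_K(s)$. It follows that $\widetilde M$ falls under Case 1, and that $\theta_K$ is central on this torus.

Define $\Theta$ on $M$ by taking $\theta_K$ on each $\partial K$ and central markings elsewhere. Its copy on the first lift of $M_0$ extends to a central system $\widetilde\Theta$ on $\widetilde M$. The number of Klein pieces is at most the sum of the $d_i$ over the other pieces. Therefore
$$w(\Theta)\lesssim w(\widetilde\Theta)\lesssim\Delta(\widetilde M)\le2\Delta(M).$$

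### Case 3: $M$ is the union of two Klein pieces $K$ and $K'$

The edges $e_K$ and $e_{K'}$ have no common endpoint. So $M$ is double covered by a torus bundle with Anosov monodromy acting on slopes as $\iota_K\iota_{K'}$.

Each reflection inverts an edge of the Farey tree. If $\delta$ is the distance between the midpoints of these two edges, the monodromy has translation length $2\delta$. Lackenby and Purcell [LP] proved that the triangulation complexity of an Anosov torus bundle is at least a universal positive constant times this translation length. Hence $\delta\lesssim\Delta(M)$. For $\Theta=(\theta_K)$, we get $w(\Theta)\lesssim1+\delta\lesssim\Delta(M)$.

In all three cases, (4) gives $U(G)\lesssim\Delta(M)=c(M)$. ∎

## References

- [APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry II*, Math. Proc. Cambridge Philos. Soc. 78 (1975).
- [CM] A. Cattabriga, M. Mulazzani, *The complexity of orientable graph manifolds*, arXiv:1902.03881.
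- [Ch] J. C. Cha, *A topological approach to Cheeger–Gromov universal bounds for von Neumann ρ-invariants*, arXiv:1405.1805.
- [CG] J. Cheeger, M. Gromov, *Bounds on the von Neumann dimension of L²-cohomology and the Gauss–Bonnet theorem for open manifolds*, J. Differential Geom. 21 (1985).
- [CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).
- [FS] R. Fintushel, R. Stern, *Pseudofree orbifolds*, Ann. of Math. 122 (1985).
- [HS] W. Hobkirk, J. Spreer, *The complexity of L(3n,1)*, arXiv:2611.41185.
- [J] A. Jackson, *Minimal triangulation size of Seifert fibered spaces with boundary*, arXiv:2301.02085.
- [JRST] W. Jaco, J. H. Rubinstein, J. Spreer, S. Tillmann, *Z₂-Thurston norm and complexity of 3-manifolds, II*, arXiv:1711.10737.
- [JRT] W. Jaco, J. H. Rubinstein, S. Tillmann, *Minimal triangulations for an infinite family of lens spaces*, arXiv:0805.2425.
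- [L] M. Lackenby, *The crossing number of composite knots*, J. Topol. 2 (2009).
- [LP] M. Lackenby, J. Purcell, *The triangulation complexity of elliptic and sol 3-manifolds*, arXiv:2212.04683.
- [LW] G. Lim, S. Weinberger, *Bounds on Cheeger–Gromov invariants and simplicial complexity of triangulated manifolds*, arXiv:2301.08870.
- [MP] B. Martelli, C. Petronio, *Complexity of geometric three-manifolds*, arXiv:math/0303249.
- [Ma] S. Matveev, *Complexity theory of three-dimensional manifolds*, Acta Appl. Math. 19 (1990).
- [Mi] J. Milnor, *On the Betti numbers of real varieties*, Proc. Amer. Math. Soc. 15 (1964).
- [W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
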